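# The threshold for Hamilton ℓ-cycles in randomly perturbed hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDowell and Mycroft, and Han and Zhao, showed that a $k$-graph of relative minimum degree $\alpha$ gains a Hamilton $\ell$-cycle ($\ell\ge2$) when random edges are added with probability $n^{-(k-\ell)-c}$, for some small $c=c(\alpha)>0$. We determine the threshold itself. For minimum codegree we do so for all $k$ and $\ell$ and for every $\alpha$ other than the points where the threshold jumps. For every other type of degree we do the same for all $\alpha$ below an explicit constant.

## 1. Introduction

Fix integers $2\le \ell<k$ and $1\le d<k$, and put
$$s=k-\ell,\qquad t=\lceil k/s\rceil,\qquad j=k-d .$$
An *$\ell$-path* in a $k$-graph is a sequence $v_1\dots v_b$ of distinct vertices, with $b\ge k$ and $b\equiv k \pmod s$, in which all sets $\{v_{si+1},\dots,v_{si+k}\}$ are edges. Its *ends* are its first and last ordered $\ell$-tuples. An *$\ell$-cycle* is the cyclic analogue, and *tight* means $\ell=k-1$. A Hamilton $\ell$-cycle on $n$ vertices requires $s\mid n$, which we assume throughout.

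Let $\delta_d(H)$ be the minimum number of edges of $H$ containing a given $d$-set. Let $G(p)$ be the binomial random $k$-graph on $V=V(H)$. We call $\hat p(n)$ the *threshold for $(d,\alpha)$* if the following hold for sequences of $n$-vertex $k$-graphs $H$ with $\delta_d(H)\ge\alpha\binom{n-d}{j}$.

* If $p/\hat p\to\infty$, then for every such sequence $H\cup G(p)$ has a Hamilton $\ell$-cycle with high probability (whp).
* If $p/\hat p\to0$, then for some such sequence whp it has none.

### Previous results

In $G(p)$ alone the threshold is $n^{-s}$ (Dudek and Frieze [6]). Without random edges, the asymptotic codegree threshold is $n/2$ if $s\mid k$ (Rödl, Ruciński and Szemerédi [16]) and $n/(st)$ otherwise (Kühn, Mycroft and Osthus [12]).

The perturbed model is due to Bohman, Frieze and Martin [3]. Krivelevich, Kwan and Sudakov [11] treated $1$-cycles. McDowell and Mycroft [13] proved that for $d\ge\max(\ell,k-\ell)$ and $\alpha>0$ there is $c>0$ such that $p\ge n^{-s-c}$ suffices. Han and Zhao [9] extended this to all $d$, which is the strongest previous result. Analogues for powers of tight cycles appear in [2, 4].

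Both [13] and [9] show that $c$ must tend to $0$ with $\alpha$, but neither determines the optimal exponent.

### New results

Define
$$q_m=s(m+t),\qquad \alpha_m=1-(1-1/q_m)^{j}\quad(m\ge0),\qquad p_m=n^{-s-(\ell-1)/m}\quad(m\ge1).$$

**Theorem 1 (codegree).** *Let $d=k-1$.*

*(a) If $m\ge1$ and $\frac1{s(m+t)}<\alpha<\frac1{s(m+t-1)}$, the threshold is $n^{-(k-\ell)-(\ell-1)/m}$.*

*(b) If $s\mid k$ and $\frac1k<\alpha<\frac12$, the threshold is $n^{-k}$.*

Apart from their endpoints, these intervals cover the whole range in which random edges are needed. For tight cycles in $3$-graphs, for example, the threshold number of random edges is $n^{2-1/m}$ when $\frac1{m+3}<\alpha<\frac1{m+2}$. Any number tending to infinity suffices when $\alpha>\frac13$.

**Theorem 2 (all degree types).** *Suppose that*
$$sm\ge j\qquad\text{and}\qquad q_m\ge 6j-5. \tag{1}$$
*If $\alpha_m<\alpha<\alpha_{m-1}$, the threshold for $(d,\alpha)$ is $p_m$.*

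Condition (1) holds for all large $m$. Hence the supremum of the admissible constants $c$ in [13, 9] is $(1+o(1))\frac{(\ell-1)(k-\ell)}{k-d}\alpha$ as $\alpha\to0$. For $d=k-1$, condition (1) holds for every $m\ge1$, so Theorem 2 contains Theorem 1(a).

We do not determine the threshold at the endpoints of the intervals. For $d<k-1$ we also leave open the larger values of $\alpha$ excluded by (1). A similar step behaviour was found for clique factors in graphs by Han, Morris and Treglown [8].

The upper bounds follow from the next two theorems. For Theorem 1(b), note that a tight Hamilton cycle contains a Hamilton $\ell$-cycle.

**Theorem 3.** *Assume (1) and let $\varepsilon>0$. There is $C$ such that if $\delta_d(H)\ge(\alpha_m+\varepsilon)\binom{n-d}{j}$ and $p\ge Cp_m$, then whp $H\cup G(p)$ has a Hamilton $\ell$-cycle.*

**Theorem 4.** *Let $\varepsilon>0$. If $\delta_{k-1}(H)\ge(1/k+\varepsilon)n$ and $n^kp\to\infty$, then whp $H\cup G(p)$ has a tight Hamilton cycle.*

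The earlier proofs cover almost all vertices by long paths of $G(p)$. We instead alternate $t$ edges of $H$ with $m$ random edges, and our connectors and absorbers never need more than $m$ consecutive random edges.

We use the absorbing method of Rödl, Ruciński and Szemerédi, together with several other known ideas. Gadgets mixing random and deterministic edges, and the merging of paths by pigeonhole, come from [13]. Our use of Janson's inequality and of shaving follows [2, 9]. Indexing absorbers by a sparse auxiliary hypergraph is due to Montgomery [14]. The passage from fractional tilings to a tail inequality follows [1], and the codegree case of Lemma 9 is close to [15]. Section 7 uses lattice-based absorption in the spirit of [7].

Throughout, $n$ is large, and $x\ll y$ means that $x$ is sufficiently small in terms of $y$. We use freely that $G(p)$ can be coupled to contain $r$ independent copies of $G(p/r)$.

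## 2. Lower bounds

Both constructions are standard.

**Theorem 2.** Let $\alpha<\alpha_{m-1}$. Choose $a\in(0,1/q_{m-1})$ with $1-(1-a)^j>\alpha$. Let $H$ consist of all $k$-sets meeting a fixed set $A$ of size $\lfloor an\rfloor$. Then $\delta_d(H)\ge\alpha\binom{n-d}j$.

A Hamilton $\ell$-cycle has $n/s$ subpaths with $m$ edges. The edges through a vertex are consecutive and number at most $t$, so each vertex lies in at most $m+t-1$ of these subpaths. Thus at least $(1-aq_{m-1})n/s=\Omega(n)$ of them avoid $A$, and these must lie in $G(p)$. The expected number of $m$-edge $\ell$-paths in $G(p)$ is at most $n^{sm+\ell}p^m=(p/p_m)^mn$. If $p=o(p_m)$, Markov's inequality shows that whp there is no Hamilton $\ell$-cycle.

**Theorem 1(b).** If $p=o(n^{-k})$, then whp $G(p)$ is empty. Let $g=\gcd(t,n/s)$. Choose $A$ with $|A|\in\{\lfloor n/2\rfloor,\lfloor n/2\rfloor+1\}$ and $|A|\not\equiv n/(sg)\pmod 2$. Let $H$ consist of the $k$-sets meeting $A$ in an odd number of vertices, so $\delta_{k-1}(H)\ge n/2-O(1)$.

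A Hamilton $\ell$-cycle splits into $n/s$ blocks of size $s$, any $t$ consecutive blocks forming an edge. The parities of the intersections of the blocks with $A$ have periods $t$ and $n/s$, hence period $g$. Their sum over $g$ consecutive blocks is odd, because their sum over $t$ consecutive blocks is. So $|A|\equiv n/(sg)\pmod 2$, a contradiction.

## 3. Tools

Call a $k$-graph $J$ on $[b]$ *$m$-short* if it is a vertex-disjoint union of isolated vertices and $\ell$-paths with at most $m$ edges. The *density* of a family $\mathcal F$ of maps $[b]\to V$ is $|\mathcal F|/n^b$. Given $J$, an injection $\varphi$ is *realised* if $\varphi(J)\subseteq G(p)$.

**Lemma 5.** *Let $J$ be $m$-short and suppose that $\Phi:=\min_{1\le i\le m}n^{si+\ell}p^i\ge1$. A family of injections of density at least $\gamma$ has a realised member with probability at least $1-\exp(-c\gamma^2\Phi)$, where $c=c(b,k)>0$.*

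*Proof.* We may assume $J$ has an edge. The expected number of realised members is $\lambda\ge\gamma n^bp^{e(J)}$.

Any $i\ge1$ edges of an $\ell$-path cover at least $si+\ell$ vertices. Hence $n^{v(J')}p^{e(J')}\ge\Phi$ for every $J'\subseteq J$ with an edge. Let $\Delta$ be the expected number of ordered pairs of realised members, possibly equal, whose copies of $J$ share an edge. Then
$$\Delta\le\sum_{J'}O\big(n^{2b-v(J')}p^{2e(J)-e(J')}\big)=O\big(n^{2b}p^{2e(J)}/\Phi\big).$$
Janson's inequality [10, Theorem 2.14] bounds the failure probability by $\exp(-\lambda^2/2\Delta)$. ∎

If $p=Cp_m$ with $C\ge1$, then $\Phi\ge Cn$. If $m=1$, then $\Phi=n^kp$.

**Cloning.** Let $F$ be a fixed $k$-graph whose vertices, called *letters*, are either *roots* (specified vertices of $H$) or *variables*. A *homomorphism* maps the variables to $V$ so that every edge of $F$ becomes an edge of $H$. We may also require each variable $x$ to land in a prescribed set $V_x$.

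A *blow-up* of $F$ replaces each variable by some number of *clones*, which inherit its prescribed set. Its edges are all sets obtained from an edge of $F$ by replacing each variable with one of its clones. An *embedding* is an injective homomorphism whose image avoids the roots.

**Lemma 6.** *If the homomorphisms of $F$ have density at least $\gamma>0$, then the embeddings of any fixed blow-up $F^*$ have density at least $\gamma'=\gamma'(\gamma,F^*)>0$.*

*Proof.* Clone one variable $x$ at a time. Given the images of the other variables, let $g$ be the probability that a uniformly random image of $x$ gives a homomorphism. Replacing $x$ by $N\ge1$ clones changes the density from $\mathbb Eg$ to $\mathbb E[g^N]\ge(\mathbb Eg)^N$. Deleting $x$ does not decrease the density. Finally, the maps that are not injective or that hit a root have density $O(1/n)$. ∎

**Shaving.** Let $H_\eta$ be the largest subgraph of $H$ in which every $(k-1)$-set has degree $0$ or at least $\eta n$. It is obtained by repeatedly deleting all edges through a $(k-1)$-set of smaller positive degree, so $|H\setminus H_\eta|\le\eta n^k$.

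An ordered $\ell$-tuple of distinct vertices is *$\eta$-good* if it lies in an edge of $H_\eta$. Such a tuple can be extended indefinitely in either direction, with at least $\eta n$ choices for each new vertex, so that any $k$ consecutive vertices form an edge of $H_\eta$.

## 4. Connectors and absorbers

**Lemma 7.** *Let $sm\ge j$. There are $m$-short $k$-graphs $J_C$ on $[b_C]$ and $J_A$ on $[b_A]$, depending only on $k,\ell,d$, such that the following hold whenever $\delta_d(H)\ge\alpha\binom{n-d}j$ with $\alpha>0$ fixed.*

*(a) Let $A,B$ be disjoint $\eta$-good tuples. There is a family $\mathcal C_{A,B}$ of injections $\varphi:[b_C]\to V\setminus(A\cup B)$, of density at least $\gamma(k,\alpha,\eta)>0$, such that $A\,\varphi(1)\dots\varphi(b_C)\,B$ is an $\ell$-path in $H\cup\varphi(J_C)$.*

*(b) There is $\eta_0=\eta_0(k,\alpha)>0$ such that every $s$-set $S$ has a family $\mathcal A_S$ of injections $\varphi:[b_A]\to V\setminus S$, of density at least $\eta_0$, with the following property. In $H\cup\varphi(J_A)$, the sequence $P_\varphi=\varphi(1)\dots\varphi(b_A)$ is an $\ell$-path with $\eta_0$-good ends, and there is an $\ell$-path with the same ends and vertex set $V(P_\varphi)\cup S$.*

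Realised members of these families are called *connectors* and *$S$-absorbers*.

*Proof.* We construct an auxiliary $k$-graph $F$ and words in its letters. Variables may be repeated in a word.

A *window* is an interval of $k$ positions of a word. A *stretch* is an interval of at least $2k-1$ positions in which the letters of every window form an edge of $F$. Suppose a word is the union of stretches $I_1,\dots,I_r$, from left to right, and consecutive stretches share between $d-1$ and $k-1$ positions. (Sharing no positions means that they abut.) The $i$th *joint* is the union of the last $k-1$ positions of $I_i$ and the first $k-1$ positions of $I_{i+1}$. Call the word *admissible* if, in addition, its length is $k$ modulo $s$, no root is repeated, and no root lies in a joint.

The joints are disjoint, and every window lies in a stretch or in a joint. A joint has at most $k+j-1$ positions, so it contains at most $j$ windows. At most $\lceil j/s\rceil\le m$ of these start at a position congruent to $1$ modulo $s$. This gives the following.

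> (†) Fill the variable positions of an admissible word with distinct clones. Let $J$ consist of the windows that lie in joints and start at positions congruent to $1$ modulo $s$. Then $J$ is $m$-short and avoids the roots, and every embedding $\varphi$ of the blow-up turns the word into an $\ell$-path in $H\cup\varphi(J)$.

We create stretches as follows. Suppose the $d$ letters ending at some position form a word $D$ of distinct variables, called the *state* of that position. For each state $D$ that we use, introduce a word $Y_D$ of $j$ new variables and make $D\cup Y_D$ an edge of $F$. To *insert $N$ loops* at the position is to insert $(Y_DD)^N$ directly after it.

The inserted word ends with $D$, so the states of the other original positions do not change. For $N\ge2$ the block $D(Y_DD)^N$ is a stretch. The stretches created at consecutive original positions share $d-1$ positions. Once the letters of $D$ have distinct images, there are at least $\alpha n^j/2$ valid images for $Y_D$, and the choices for different states are independent.

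(a) Take the vertices of $A$ and $B$ as roots, and start with the word $AZUZ'B$. Here $Z$ and $Z'$ each consist of $2k$ new variables. The word $U$ consists of fewer than $s$ new variables, chosen so that the total length is $k$ modulo $s$. Make all windows of $AZ$ and of $Z'B$ edges of $F$. Insert $2s$ loops at every position from the last letter of $Z$ to the $d$th letter of $Z'$. The result is admissible, with first stretch $AZ$ and last stretch $Z'B$.

Since $A$ and $B$ are $\eta$-good, each of $Z,Z'$ has at least $(\eta n)^{2k}$ valid images. Choose the image of $U$ freely, discard the non-injective choices, and then choose the images of the words $Y_D$. This shows that the homomorphisms of $F$ have density bounded below in terms of $k,\alpha,\eta$. Now apply Lemma 6 and (†).

(b) Let the roots be $S=\{v_1,\dots,v_s\}$. For each $i$, take a word $X_i$ of $k-1$ new variables and make $X_i\cup\{v_i\}$ an edge of $F$. Start with
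$$X_1^3X_2^3\cdots X_s^3\,U,$$
where $U$ adjusts the length as in (a). Any $d$ consecutive letters are distinct. Let $N$ be a large multiple of $s$, and insert $N$ loops at every position from the $d$th onwards. This gives an admissible word $P$.

We form a second word $Q$ by modifying $P$ as follows for each $i$. Number the original positions of $X_i^3$ by $1,\dots,3k-3$.

* Remove the loops at positions $k+d,\dots,3k-4$.
* Reinsert each removed loop at a position among $d,\dots,k+d-1$ with the same state. Such a position exists because $X_i^3$ has period $k-1$.
* Insert $v_i$ immediately before position $2k-1$.

This creates a stretch $X_iv_iX_i$, which shares $d$ positions with each neighbouring stretch. Its middle letter $v_i$ is in no joint. So $Q$ is admissible. Every variable occurs equally often in $P$ and $Q$, and at least $N$ times. The two words have the same first $k$ and last $k$ letters, and these positions are in no joint.

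The total number of positions in joints of $P$ and $Q$ does not depend on $N$. Take $N$ to exceed this number by at least $2k$. Fill $P$ with distinct clones, named $1,\dots,b_A$ in order. Fill the variable positions of $Q$ with the same clones, each used once, as follows. First copy the first $k$ and last $k$ clones from $P$. Next fill the joints of $Q$ with clones lying in no joint of $P$, which is possible by the choice of $N$. Then distribute the remaining clones of each letter arbitrarily.

The two $m$-short graphs given by (†) for $P$ and $Q$ are now vertex-disjoint, apart from isolated vertices. So their union $J_A$ is $m$-short.

By averaging, $\delta_1(H)\ge\alpha\binom{n-1}{k-1}$, so each $X_i$ has at least $\alpha n^{k-1}/2$ valid images. As in (a), the embeddings of the blow-up have density at least some $\gamma_0(k,\alpha)>0$. Put $\eta_0=\gamma_0/(4\cdot k!)$. The embeddings sending the first or last window of $P$ into $H\setminus H_{\eta_0}$ have density at most $2\cdot k!\,\eta_0=\gamma_0/2$. Let $\mathcal A_S$ consist of the others. ∎

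## 5. A tiling lemma

**Lemma 8.** *Let $Y_1,\dots,Y_j$ be independent random variables in $[0,1]$ with common mean $a\le1/(6j-5)$. Let $E$ be the event that $Y_i+2\sum_{h\ne i}Y_h\ge1$ for every $i$. Then $\Pr(E)\le1-(1-a)^j$.*

*Proof.* For $j=1$ this is Markov's inequality, so let $j\ge2$. Put $\Pi=\prod_h(1-Y_h)$, $\Pi_i=\prod_{h\ne i}(1-Y_h)$, $S_i=\sum_{h\ne i}Y_h$ and
$$T=\sum_iY_i\Pi_i\big(6S_i-(1-Y_i)\big).$$
We claim that $\mathbf 1_E\le1-\Pi+T$.

We always have $T\ge-\sum_iY_i\Pi_i\ge-(1-\Pi)$. The second inequality holds because, for independent events of probabilities $Y_i$, the probability that exactly one occurs is at most the probability that at least one does. On $E$ we have $6S_i\ge3(1-Y_i)$ and $\sum_iY_i\ge\frac12$, so $T\ge2\Pi\sum_iY_i\ge\Pi$. This proves the claim.

By independence,
$$\mathbb ET=\sum_i\mathbb E[Y_i(1-Y_i)]\,(1-a)^{j-2}\big(6(j-1)a-(1-a)\big)\le0 .$$
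Taking expectations in the claim proves the lemma. ∎

**Lemma 9.** *Let $q\ge6j-5$ and $\theta\ll\mu\ll\varepsilon,1/k$. Let $b_0,\dots,b_k$ be non-negative integers with sum $b>0$ such that*
$$b_1,\dots,b_{k-1}\le2b_k\qquad\text{and}\qquad b_k/b\le(1+\mu/2)/q .$$
*Suppose that $n$ is large, that $\delta_d(H)\ge\big(1-(1-1/q)^j+\varepsilon\big)\binom{n-d}j$, and that $H'\subseteq H$ satisfies $|H\setminus H'|\le\theta n^k$. Then there are disjoint clusters $V_1,\dots,V_N$ of a common size $n'\ge n/(2N)$, with $N\le N_0(\theta,k)$, and a $k$-graph $\Gamma$ on $[N]$ with the following properties.*

*(i) For each edge of $\Gamma$, any subsets of size at least $\theta n'$ of its $k$ clusters span at least $\theta(\theta n')^k$ crossing edges of $H'$.*

*(ii) Call $\tau=(\tau_0,\dots,\tau_k)$ a tile if $\tau_0\in[N]$ and $\{\tau_1,\dots,\tau_k\}\in\Gamma$. There are integers $n_\tau\ge0$, indexed by the tiles, such that*
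$$\sum_\tau n_\tau\sum_{c:\,\tau_c=i}b_c\le(1-\mu)n'\quad\text{for all }i\in[N],\qquad b\sum_\tau n_\tau\ge(1-3\mu)n .$$

*Proof.* Apply the weak hypergraph regularity lemma [5] to $H'$. It gives $N$ clusters of equal size, with $1/\theta\le N\le N_0$, which cover all but at most $\theta n$ vertices. All but at most $\theta\binom Nk$ of the $k$-sets of clusters are *regular*, meaning that passing to subsets of relative size at least $\theta$ changes the density of crossing edges by at most $\theta$. Let $\Gamma$ consist of the regular $k$-sets of density at least $2\theta$. Then (i) holds. Moreover, all but $O_k(\theta)n^k$ edges of $H$ cross the clusters of an edge of $\Gamma$.

For (ii) it suffices to find reals $x_\tau\ge0$ with $\sum_\tau x_\tau\sum_{c:\tau_c=i}b_c\le1$ for all $i$ and $b\sum_\tau x_\tau\ge(1-\mu)N$. We can then take $n_\tau=\lfloor(1-\mu)x_\tau n'\rfloor$.

Suppose there are no such reals. By linear programming duality there is $y:[N]\to[0,\infty)$, of mean less than $1-\mu$, such that
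$$\sum_{c=0}^kb_c\,y(\tau_c)\ge b\quad\text{for every tile }\tau. \tag{2}$$

Let $I$ consist of the $\lfloor\mu N/4\rfloor$ indices with the smallest values of $y$, and let $y_0=\max_Iy$. Then $y_0\le2$. Raise $y$ to $y_0$ on $I$. Its mean is now at most $1-\mu/2$, so in fact $y_0<1$. The function $z=(y-y_0)/(1-y_0)$ is non-negative, vanishes on $I$, satisfies (2), and has mean at most $1-\mu/2$. Hence $Y=\min(1,b_kz/b)$ has mean at most $1/q$.

Suppose an edge of $\Gamma$ consists of $d$ elements of $I$ together with $u_1,\dots,u_j$. Apply (2), with $z$ in place of $y$, to a tile on this edge with $\tau_k=u_i$ and $\tau_0\in I$. This gives $b_kz(u_i)+2b_k\sum_{h\ne i}z(u_h)\ge b$, and therefore
$$Y(u_i)+2\sum_{h\ne i}Y(u_h)\ge1\qquad\text{for every }i.$$

Now choose, independently and uniformly, $d$ vertices from $\bigcup_{i\in I}V_i$ and $j$ vertices from $\bigcup_{i\in[N]}V_i$. By Lemma 8, their clusters form an edge of $\Gamma$ with probability at most $1-(1-1/q)^j$. By the degree condition, the vertices form an edge of $H$ with probability at least $1-(1-1/q)^j+\varepsilon/2$. But the probability that the second event occurs without the first is $O_k(\theta\mu^{-d})<\varepsilon/2$. This is a contradiction. ∎

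## 6. Proof of Theorem 3

Put $q=q_m$, and take $\eta_0$ from Lemma 7 with $\alpha=\alpha_m$. Choose constants, with $L$ an integer, such that
$$1/C\ll1/L\ll\eta\ll\theta\ll\mu\ll\rho\ll\eta_0,\varepsilon,1/k,1/m .$$
We may assume $p=Cp_m$. Let $G_1,G_2$ be independent copies of $G(p/2)$.

**Step 1: the reservoir.** Consider the families $\mathcal A_S$, and the families $\mathcal C_{A,B}$ given by Lemma 7(a) for each of the parameters $\eta_0$ and $\eta$. There are $n^{O(1)}$ of them.

Include each vertex in a set $R$ independently with probability $\rho$. In a family of injections $[b]\to V$, a given vertex lies in at most $bn^{b-1}$ members. By the bounded differences inequality we can therefore fix $R$ so that $|R|\le2\rho n$ and each family has at least a $\rho^b/2$ fraction of its members inside $R$.

By Lemma 5 and a union bound over $n^{O(1)}2^n$ choices, whp $G_1$ has the following property. For each of our families and each $W\subseteq V$, if the members avoiding $W$ have density at least $1/L$, then one of them is realised. Fix such a $G_1$. The choice of constants gives the following.

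* **(G1)** An absorber for any $s$-set, or a connector for any two disjoint $\eta_0$-good tuples, can be found avoiding any given $\sqrt\rho\,n$ vertices.
* **(G2)** These can also be found inside $R$, avoiding any given $\sqrt\mu\,n$ vertices.
* **(G3)** A connector for any two disjoint $\eta$-good tuples can be found inside $R$, avoiding any given $n/\sqrt L$ vertices.

Note that $\eta_0$-good tuples are also $\eta$-good.

**Step 2: the absorbing paths.** Choose $R'\subseteq V\setminus R$ with $|R'|=|R|$. List $R\cup R'$ so that the two sets alternate. Let $\mathcal T$ be the family of all $s$-sets contained in $2s$ consecutive terms of the list. Then $|\mathcal T|=O_k(\rho n)$.

If $R'\subseteq W\subseteq R\cup R'$ and $s$ divides $|W|$, then $W$ can be partitioned into members of $\mathcal T$. Indeed, successive elements of $W$ are at distance at most two in the list, so we can cut $W$ into consecutive groups of size $s$.

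Using (G1) greedily, choose disjoint $S$-absorbers outside $R\cup R'$, one for each $S\in\mathcal T$. Using (G1) again, join them into two disjoint $\ell$-paths $P_1,P_2$ outside $R\cup R'$. These paths have $\eta_0$-good ends and $O_k(\rho n)$ vertices. Let $V^*$ be the set of vertices outside $R\cup R'\cup P_1\cup P_2$.

**Step 3: covering almost all of $V^*$.** Let $b=Lq-sm+\ell$. Consider the $\ell$-path on $[b]$ with edges
$$e_i=\{si+1,\dots,si+k\},\qquad0\le i<L(m+t)-m .$$
Call the positions $s(t-1)+1+aq$, for $0\le a<L$, *special*. Since $s(t-1)<k\le st$, the special position with index $a$ lies in exactly those $e_i$ with $a(m+t)\le i<a(m+t)+t$. The edges containing no special position form runs of $m$ edges, and different runs are separated by special positions. So these edges form an $m$-short graph $J$.

Give the special positions colour $k$. Colour the other positions within distance $k-1$ of a special position by $1,\dots,k-1$, cyclically from left to right. Give all remaining positions colour $0$. Every edge outside $J$ then has exactly one position of each colour $1,\dots,k$.

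Let $b_c$ be the number of positions of colour $c$. Then $b_k=L$ and $b_1,\dots,b_{k-1}\le2L$. Since $L$ is large, $b_k/b\le(1+\mu/2)/q$. Apply Lemma 9 to $H[V^*]$ and $H'=H_\eta[V^*]$, with $\varepsilon/2$ in place of $\varepsilon$.

Let $\tau$ be a tile, and let $W$ be a set containing at most $(1-\mu)n'$ vertices of each cluster. Consider the injections $[b]\to V^*$ that send each colour $c$ into $V_{\tau_c}\setminus W$ and send every $e_i\notin J$ to an edge of $H_\eta$. Apply Lemma 9(i), and then Lemma 6 in $H_\eta$ to a single edge together with an isolated variable. This shows that these injections have density bounded below in terms of $\theta,L,k,m$. By Lemma 5 and a union bound, whp each of these at most $N^{k+1}2^n$ families has a member realised in $G_2$.

By Lemma 9(ii), we can now greedily choose $n_\tau$ such paths for every tile $\tau$, all disjoint. We obtain at most $n/L$ paths in $H\cup G_2$ which cover all but at most $3\mu n$ vertices of $V^*$. Their first and last edges lie in $H_\eta$, so their ends are $\eta$-good.

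**Step 4: closing the cycle.** Using (G3), join all paths found so far into a single path that starts with $P_1$ and finishes with $P_2$. Its ends are $\eta_0$-good, and it uses $O_k(n/L)$ vertices of $R$.

Add fewer than $s$ unused vertices of $R$ to the uncovered part of $V^*$, so that the resulting set can be split into $s$-sets. For each such $s$-set $S$, use (G2) to find an $S$-absorber on unused vertices of $R$, and take its path that includes $S$. Using (G2) again, join these paths and the long path into an $\ell$-cycle. In total we use $O_k(\mu n)$ vertices of $R$, so (G2) applies throughout.

The set $W$ of vertices missed by the cycle satisfies $R'\subseteq W\subseteq R\cup R'$. Its size is divisible by $s$, since $n$ and the order of the cycle are. Partition $W$ into members of $\mathcal T$, and insert each member using its own absorber in $P_1$ or $P_2$. The result is a Hamilton $\ell$-cycle. ∎

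## 7. Proof of Theorem 4

Now $\ell=d=k-1$ and $m=1$, all paths are tight, and $\delta_{k-1}(H)\ge(1/k+\varepsilon)n$. Every $(k-1)$-tuple of distinct vertices is $(1/k)$-good. We can afford only boundedly many random gadgets, so most of the connecting and absorbing must take place inside $H$.

A *closing tuple* of a path $P$ in $H$ is a $k$-tuple $Z$ such that both $PZ$ and $ZP$ are paths in $H$. A *$\beta$-system of order $b$* is a sequence of disjoint paths in $H$, with $b$ vertices in total, each having at least $\beta n^k$ closing tuples.

To *reroute* a system is to replace its paths by disjoint paths of $H$ with the same respective ends. A system *absorbs* a set $S$ disjoint from it if some rerouting adds exactly $S$ to its vertex set. It *trades $v$ for $u$* if some rerouting adds the outside vertex $v$ and removes the vertex $u$, with no other change to the vertex set.

**Lemma 10.** *There are positive integers $K,M,B$ and a real $\beta>0$, depending only on $k$ and $\varepsilon$, with the following properties.*

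*(a) Every $K$-set of vertices contains an $M$-set that is absorbed by at least $\beta n^b$ $\beta$-systems of order $b$, for some $b\le B$.*

*(b) If $U\subseteq V$ has size at least $(1-\frac1{2k})n$ and $v\in V$, then at least $\beta n^{3k}$ $\beta$-systems of order $3k$ trade $v$ for a vertex of $U$.*

*Proof.* We begin with an observation. Suppose the homomorphisms of a fixed $F$ have density $\Omega(1)$. Let $P_1,\dots,P_r$ be words of total length $b$, each of the form $e^a$, where $a\ge2$ and $e$ is an ordering of an edge of $F$ without roots. Take a blow-up with one clone for each position of these words and, for each word $e^a$, one further copy of $e$.

By Lemma 6 the embeddings have density at least a constant $\gamma>0$. Each embedding sends the words to paths and the further copies to closing tuples. The embeddings in which one of the paths has fewer than $\beta n^k$ closing tuples have density at most $r\beta$. So if $\beta\le\gamma/(r+1)$, at least $\beta n^b$ $\beta$-systems arise from these embeddings.

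(b) Let $F$ have edges $Xy$ and $Xv$. Here $X$ is a word of $k-1$ variables, the variable $y$ must land in $U$, and $v$ is a root. There are at least $n^{k-1}/k$ valid images of $X$, and then at least $n/(2k)$ of $y$. Apply the observation to the word $XyXyXy$, which can be rerouted to $XyXvXy$.

(a) Call a $k$-graph $F$ on $[h]$, where $h\ge k^2$, *rich* if $\delta_{k-1}(F)>h/k$. We claim that the incidence vectors of the edges of a rich $F$ span $\mathbb Q^h$.

Suppose $w:[h]\to\mathbb Q$ sums to zero on every edge. Call a value *popular* if $w$ takes it more than $h/k$ times. There are at most $k-1$ popular values. For every $(k-1)$-set $T$, the value $-\sum_{x\in T}w(x)$ is popular, since all neighbours of $T$ have it. Suppose there were two popular values. Taking $T$ with $i$ vertices of one value and $k-1-i$ of the other, for $0\le i<k$, would give $k$ popular values. So all $(k-1)$-sets have the same sum. Hence $w$ is constant, and therefore zero. This proves the claim.

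Choose $x_1,\dots,x_h\in V$ independently and uniformly. Let $F$ consist of the $k$-subsets of $[h]$ that index edges of $H$. By Chernoff's inequality and a union bound, we can fix $h=h(k,\varepsilon)$ so that $F$ is rich with probability at least $1-\frac1{4k}$. By the claim, there is an integer $M\ge1$ such that, for every rich $F$ on $[h]$ and every $y\in[h]$, the vector $M\mathbf 1_y$ is an integer combination of edge vectors of $F$. Put $K=2kM$.

Fix a $K$-set. Each of its vertices forms an edge with $x_1,\dots,x_{k-1}$ with probability at least $1/k$. So with probability at least $\frac1{2k}$, at least $M$ of its vertices do. By pigeonhole there are a rich $F$ and a subset $S=\{v_1,\dots,v_M\}$ of the $K$-set with the following property. Write $X$ for the word $1\,2\dots(k-1)$, and add to $F$ the roots $v_i$ and the edges $Xv_i$. Then the resulting $k$-graph has homomorphism density $\Omega(1)$.

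Choose $y\in[h]$ with $Xy\in F$, and write $M\mathbf 1_y=\sum_{e\in F}c_e\mathbf 1_e$ with integers $c_e$. Put $N=2+\max_e|c_e|$, and order each edge of $F$ arbitrarily. Apply the observation to the words
$$(Xy)^{M+2}\qquad\text{and}\qquad e^N\quad(e\in F).$$
They can be rerouted to
$$Xy\,Xv_1\cdots Xv_M\,Xy\qquad\text{and}\qquad e^{N+c_e}\quad(e\in F).$$
Indeed, the total number of occurrences of each variable is unchanged. So we can keep the first $k$ and last $k$ clones of each word and redistribute the rest. Thus these systems absorb $S$. There are only finitely many choices of $F$, so $B$ and $\beta$ can be chosen uniformly. ∎

*Proof of Theorem 4.* Assume $B\ge3k$, and choose
$$\theta\ll\rho\ll\xi\ll\beta,1/B,1/K,\varepsilon .$$
Split $G(p)$ into a sufficiently large constant number of independent rounds. Since $n^kp\to\infty$, Lemma 5 allows us to do the following a bounded number of times: choose a subfamily of density $\Omega(1)$ of the injections in Lemma 7(a) or 7(b), and use a fresh round to find, whp, a realised member.

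**Step 1: boundedly many random absorbers.** Take $\eta_0$ from Lemma 7 with $\alpha=1/k$. Say that $\varphi$ *serves* $v$ if $\varphi\in\mathcal A_{\{v\}}$. Note that neither $P_\varphi$ nor $\varphi(J_A)$ depends on $v$.

For any non-empty $W\subseteq V$, averaging shows that the injections serving at least $\eta_0|W|/2$ vertices of $W$ have density at least $\eta_0/2$. So we can find a realised one that avoids any given bounded set. Iterate this, with $W$ the set of vertices not yet served. After boundedly many steps, all but at most $n/(2kK)$ vertices are served.

Perform this whole procedure $K$ times. We obtain boundedly many disjoint absorbers, and a set $U$ of at least $(1-\frac1{2k})n$ vertices each served by $K$ different absorbers.

As in Section 6, choose a set $R$ of at most $2\rho n$ vertices that contains a subfamily of density $\Omega(1)$ of every $\mathcal C_{A,A'}$. Delete from $R$ the boundedly many vertices of the absorbers.

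**Step 2: absorbing systems.** Lemma 10 gives $n^{O(1)}$ families of systems: one for each $M$-set satisfying the conclusion of (a), and one for each vertex $v$ in (b). Select each $\beta$-system of each order $b\le B$ independently with probability $\xi n^{1-b}$.

There are at most $2^bn^b$ systems of order $b$, and at most $b2^bn^{b-1}$ of them contain a given vertex. So in expectation we select $O_B(\xi n)$ systems, with $O_B(\xi^2n)$ intersecting pairs. By Markov's and Chernoff's inequalities, some outcome satisfies bounds of these orders and contains at least $\beta\xi n/2$ members of each family.

Delete every selected system that meets another selected system, an absorber from Step 1, or $R$. The remaining systems are disjoint and include at least $\beta\xi n/4$ members of each family.

**Step 3: merging their paths inside $H$.** Put $r=\lceil2/\beta\rceil$. Define a graph on the paths of these systems, in which two paths are adjacent if they have at least $n^k/r^2$ common closing tuples. This graph has no independent set of size $r$, since inclusion–exclusion would then give at least $(r\beta-\frac12)n^k>n^k$ distinct $k$-tuples.

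Partition the vertices of this graph into as few graph paths as possible. Taking one endpoint from each gives an independent set, so there are fewer than $r$ of them.

If $Z$ is a common closing tuple of disjoint paths $P$ and $P'$, then $PZP'$ is a path in $H$. Only $O_B(\xi n)$ vertices have to be avoided, so we can greedily choose such a tuple for every consecutive pair, on unused vertices outside $R$. This merges all paths of the systems into fewer than $r$ paths of $H$.

**Step 4: covering almost everything else.** Let $V^*$ be the set of unused vertices outside $R$. Apply Lemma 9 to $H[V^*]$, with $\varepsilon/2$ in place of $\varepsilon$ and with
$$H'=H[V^*],\qquad q=k,\qquad\mu=\rho,\qquad b_0=0,\qquad b_1=\dots=b_k=1 .$$

While each cluster has at least $\rho n'$ unused vertices, the unused parts of the clusters of any edge of $\Gamma$ span at least $cn^k$ crossing edges, for a constant $c>0$. Shaving this $k$-partite graph with parameter $c/2$ leaves a non-empty graph. In it we can greedily build a path of any order between $k$ and $cn/2$, and such a path visits the $k$ clusters cyclically.

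Hence, for each tile $\tau$ in turn, boundedly many paths cover exactly $n_\tau$ new vertices in each of $V_{\tau_1},\dots,V_{\tau_k}$. Altogether, boundedly many disjoint paths cover all but at most $3\rho n$ vertices of $V^*$.

**Step 5: completing the cycle.** The number of paths from Steps 1, 3 and 4 is bounded in terms of $k$ and $\varepsilon$. Join them into a cycle by disjoint connectors inside $R$, using a fresh round for each. At most $5\rho n<\beta\xi n/4$ vertices remain uncovered, so each family from Step 2 has an unused system throughout what follows.

While at least $K$ vertices are uncovered, Lemma 10(a) lets us absorb $M$ of them by rerouting an unused system. When fewer than $K$ remain, trade each of them for a vertex of $U$, again using unused systems. Now fewer than $K$ vertices are uncovered, and each is served by $K$ absorbers from Step 1. Insert them using distinct absorbers. This gives a tight Hamilton cycle. ∎
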